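# Asymptotic product formulas for simple modules of Ariki–Koike algebras and cyclotomic $q$-Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be any simple module of the Ariki–Koike algebra $\mathcal H_{n,r}$, over any field and with any parameters. We show that in the formal character of $D$ the first $k$ and the last $l$ eigenvalues are independent, up to an error $kl/n$ in total variation. This follows from a sharp inequality between dimensions of eigenspaces. For Hecke algebras of type $A$ we deduce a law of large numbers for composition factors of restrictions. We also deduce that the limits of normalized simple characters are exactly the extreme points of the boundary of the modular branching graph. A product formula with error $k(k-1)/N$ is proved for the weight multiplicities of all simple modules of $q$-Schur algebras with $N$ rows. The common source of these results is an intersection inequality for Borel submodules of simple modules of cyclotomic $q$-Schur algebras.

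## 0. Introduction

Let $\mathcal H=\mathcal H_{n,r}$ be the Ariki–Koike algebra over a field $R$ with parameters $q,Q_1,\dots,Q_r$, and let $\mathcal S$ be the cyclotomic $q$-Schur algebra of Dipper, James and Mathas [DJM]. The central problem for these algebras is to understand the characters of their simple modules. In characteristic zero these characters are governed by canonical bases ([A], [RSVV]). In characteristic $p$ one needs $p$-Kazhdan–Lusztig polynomials (see [RW] for $r=1$), and the formulas once expected are false [Wi]. These descriptions are recursive, and they say little about the shape of a character when $n$ is large.

Shoji and Wada [SW] obtained a result which holds for every field and all parameters. They proved a product formula for certain decomposition numbers of $\mathcal S$. In terms of characters, it factorizes the part of a simple character which lies on one face of its weight polytope. In general this face carries only a small part of the module.

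In this paper we prove product formulas which concern the whole module. They are approximate, and their error terms do not depend on the field or the parameters. Let $D$ be a simple $\mathcal H$-module. Its formal character, divided by $\dim D$, is a probability measure on the sequences of eigenvalues of the Jucys–Murphy elements $L_1,\dots,L_n$. Write $\mathbf i$ for the first $k$ terms of such a sequence and $\mathbf j$ for the last $l$ terms, where $k+l\le n$. We show (Theorem 4.2, Corollary 4.3) that

$$\mathbb P_D(\mathbf i,\mathbf j)\ \le\ \frac{n!\,(n-k-l)!}{(n-k)!\,(n-l)!}\ \mathbb P_D(\mathbf i)\,\mathbb P_D(\mathbf j).$$

The constant is best possible. It follows that the joint law differs from the product law by at most $kl/n$. The same theorem shows that the law of $\mathbf i$ changes by at most $kl/n$ when $D$ is moved $l$ steps down the crystal graph (Corollary 4.4).

For $r=1$ the inequality also holds for composition multiplicities (Theorem 5.2). For symmetric groups it gives

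$$\left|\frac{\varphi(gh)}{\varphi(1)}-\frac{\varphi(g)}{\varphi(1)}\cdot\frac{\varphi(h)}{\varphi(1)}\right|\le\frac{2kl}{n}$$

for every irreducible Brauer character $\varphi$ and all $p$-regular $g,h$ with disjoint supports of sizes $k,l$. For every $q$ we obtain a law of large numbers with an exponential bound (Theorem 5.4). As a consequence, the Martin boundary of the modular branching graph equals its minimal boundary (Theorem 5.6). In the semisimple case this is part of the theory of Vershik and Kerov [VK1], which rests on the known characters. Our proof uses no character formula. In Section 6 we prove a product formula for weight multiplicities (Theorem 6.2), and the corresponding modular version of the theorem of [VK2] for polynomial representations (Theorem 6.4).

All these results come from the inequality

$$\dim(U\cap S)\cdot\dim V\le\dim U\cdot\dim S,$$

where $V$ is a simple $\mathcal S$-module, $U$ is stable under the raising operators, and $S$ is stable under the lowering operators (Theorem 3.3).

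For an irreducible representation of a *group*, an inequality of this form is known for generic or averaged translates of two subspaces. See Jezernik–Špenko [JS], Wang–Wen [WW, Lemma 5.1] and Vrana–Zuiddam [VZ, §3.2]. These results cover the case $q=r=1$ of our basic inequalities (see Remarks 4.5). In general no group is available. We keep the extremal subspace argument, which goes back to the Harder–Narasimhan filtration, and replace translation by a modification along one lowering operator. This device is modelled on Simpson's modification of filtrations by a connection [Si].

In the semisimple case, related correlation inequalities for tableaux are due to Björner [Bj] and Chan–Pak [CP]. The operators in Section 2 are versions of those in [BLM], [DR], [MS] and [SSW], and we prove the properties that we need.

We do not compute individual decomposition numbers, and we do not determine the factors in our product formulas. The two boundary theorems are proved only for $r=1$.

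**Notation.** The field $R$ is algebraically closed. This is no loss, since $\mathcal H$ and $\mathcal S$ are split over every field. We take $q\in R^\times$ and arbitrary $Q_1,\dots,Q_r\in R$. Modules are finite dimensional left modules unless stated otherwise. Permutations act from the left, and $\le$ is the Bruhat order. We put $(n)_k=n!/(n-k)!$, and we write $d_{TV}$ for half the $\ell^1$-distance between probability measures. The ring of symmetric polynomials over $R$ in $a$ variables is $\mathrm{Sym}_a$.

**Table of contents**

0. Introduction
1. Cyclotomic $q$-Schur algebras and their affine covers
2. Raising and lowering operators
3. The intersection inequality
4. Product formula for the Ariki–Koike algebra
5. Hecke algebras of type $A$
6. Product formula for weight multiplicities

## 1. Cyclotomic $q$-Schur algebras and their affine covers

**1.1.** Let $\mathcal H_n$ be the Hecke algebra of $\mathfrak S_n$, with generators $T_1,\dots,T_{n-1}$ satisfying $(T_j-q)(T_j+q^{-1})=0$. Put $P=R[X_1,\dots,X_n]$, and let

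$$\widehat{\mathcal H}=\bigoplus_w T_wP=\bigoplus_w PT_w$$

be the polynomial part of the affine Hecke algebra. For $p\in P$ we have

$$pT_j=T_j\,s_j(p)+(q-q^{-1})X_{j+1}\frac{p-s_j(p)}{X_{j+1}-X_j}.\tag{1.1.1}$$

The algebra $\mathcal H$ is the quotient of $\widehat{\mathcal H}$ by the relation $\prod_k(X_1-Q_k)=0$, and $L_j$ is the image of $X_j$. We denote by $*$ the anti-automorphism fixing all $T_j$ and $X_j$.

**1.2.** Fix $\mathbf m=(m_1,\dots,m_r)\in\mathbb Z_{\ge0}^r$ with sum $N\ge1$. Let $\Lambda$ be the set of $\mu\in\mathbb Z_{\ge0}^N$ with sum $n$. We call the indices $1,\dots,N$ *rows*. The first $m_1$ rows form component $1$, the next $m_2$ rows form component $2$, and so on. If row $i$ lies in component $c$, put $\omega_i(X)=\prod_{k>c}(X-Q_k)$. Thus $\omega_{i+1}$ divides $\omega_i$.

A weight $\mu\in\Lambda$ distributes the positions $1,\dots,n$ over the rows, in order. Let $\mu[j]$ be the row containing $j$, let $\mathfrak S_\mu$ be the Young subgroup, and let $P^\mu$ be its ring of invariants. Put

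$$x_\mu=\sum_{w\in\mathfrak S_\mu}q^{l(w)}T_w,\qquad u_\mu=\prod_{j=1}^n\omega_{\mu[j]}(X_j)\in P^\mu,\qquad m_\mu=u_\mu x_\mu=x_\mu u_\mu .$$

The cyclotomic $q$-Schur algebra is $\mathcal S=\operatorname{End}_{\mathcal H}\bigl(\bigoplus_{\mu\in\Lambda}m_\mu\mathcal H\bigr)$. We also use its affine cover

$$\widehat{\mathcal S}=\bigoplus_{\nu,\mu\in\Lambda}\widehat{\mathcal S}_{\nu\mu},\qquad \widehat{\mathcal S}_{\nu\mu}=m_\nu\widehat{\mathcal H}\cap\widehat{\mathcal H}m_\mu .$$

The product of $z\in\widehat{\mathcal S}_{\rho\nu}$ and $m_\nu h\in\widehat{\mathcal S}_{\nu\mu}$ is $z\circ(m_\nu h)=zh$. The element $m_\mu\in\widehat{\mathcal S}_{\mu\mu}$ is an idempotent, denoted by $1_\mu$. We regard $P^\mu$ as a subalgebra of $\widehat{\mathcal S}_{\mu\mu}$ through $h\mapsto hm_\mu$. Sending $z\in\widehat{\mathcal S}_{\nu\mu}$ to the map $m_\mu h\mapsto zh$ defines a homomorphism $\widehat{\mathcal S}\to\mathcal S$. For a module $V$ we write $V_\mu=1_\mu V$.

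**1.3.** Fix $\nu,\mu\in\Lambda$. We view $w\in\mathfrak S_n$ as a set of $n$ strands. Strand $j$ has *source* $\mu[j]$ and *target* $\nu[w(j)]$. It goes *up* if its target is less than its source, and *down* if its target is greater. The strands with a given source and a given target form a *bundle*.

A double coset $A\in\mathfrak S_\nu\backslash\mathfrak S_n/\mathfrak S_\mu$ is determined by the sizes of the bundles. Let $w_A$ be its longest element. It inverts every pair of strands with a common source or a common target. So its bundles are intervals, which it maps onto intervals in reversed order. Within one source row the bundles occur in decreasing order of target.

Let $P^A$ be the ring of polynomials symmetric in each bundle of $w_A$, and put

$$u_A=\prod_{j=1}^n\omega_{\min(\mu[j],\,\nu[w_A(j)])}(X_j)\in P^A .$$

The *support* of $z=\sum T_vp_v$ is $\{v\mid p_v\ne0\}$. We write $z\approx T_wp$ if $z-T_wp\in\sum_{v<w}T_vP$. By (1.1.1), if $z\approx T_wp$, $z'\approx T_{w'}p'$ and $l(ww')=l(w)+l(w')$, then $zz'\approx T_{ww'}\,w'^{-1}(p)\,p'$.

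**Lemma 1.4.** *Let $z=\sum T_vp_v\in\widehat{\mathcal S}_{\nu\mu}$, and let $w$ be maximal in the support of $z$. Then $w=w_A$ for a double coset $A$, and $p_w\in u_AP^A$.*

*Proof.* Write also $z=\sum p'_vT_v$. The two expansions have the same maximal elements, and $p'_w=w(p_w)$. For a simple reflection $s\in\mathfrak S_\nu$ we have $T_sz=qz$. This means that

$$p_{sv}=qp_v\quad\text{whenever } sv>v.\tag{1.4.1}$$

Hence $sw<w$. The same argument for the $p'_v$ gives $wt<w$ for all simple $t\in\mathfrak S_\mu$. So $w=w_A$.

Since $z\in\widehat{\mathcal H}u_\mu\cap u_\nu\widehat{\mathcal H}$, both $u_\mu$ and $w^{-1}(u_\nu)$ divide $p=p_w$. Their least common multiple is $u_A$.

Suppose that $j$ and $j+1$ lie in one bundle, and put $t=s_j$. Then $wt=sw$ for a simple $s\in\mathfrak S_\nu$. By (1.4.1), the terms of $z$ indexed by $w$ and $wt$ add up to $T_{wt}(T_t+q^{-1})p$. The other terms contribute nothing at $w$ or $wt$ to $z(T_t-q)$, which is zero. Therefore, by (1.1.1),

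$$0=(T_t+q^{-1})\,p\,(T_t-q)=(T_t+q^{-1})(qX_j-q^{-1}X_{j+1})\frac{p-t(p)}{X_{j+1}-X_j}.$$

Thus $t(p)=p$, and so $p\in u_AP^A$. $\square$

## 2. Raising and lowering operators

**2.1.** Let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}\in\mathbb Z^N$. Take $\mu,\nu\in\Lambda$ with $\nu=\mu\pm a\alpha_i$ and $a\ge0$. Let $K$ be the set of the $a$ positions $j$ with $\nu[j]\ne\mu[j]$. Put $\mathfrak S_\kappa=\mathfrak S_\mu\cap\mathfrak S_\nu$, and write $x_\mu=x_\kappa y$ and $x_\nu=y'x_\kappa$. Here $y$ and $y'$ are the sums of $q^{l(d)}T_d$ over the minimal coset representatives $d$.

Let $u_{\nu\mu}$ be $u_\nu$ if the sign is $+$, and $u_\mu$ if it is $-$. It is divisible by both $u_\mu$ and $u_\nu$. For $f\in P^\kappa$ put

$$\theta_{\nu\mu}(f)=x_\nu\,u_{\nu\mu}f\,y=y'\,u_{\nu\mu}f\,x_\mu .\tag{2.1.1}$$

The two expressions show that $\theta_{\nu\mu}(f)\in\widehat{\mathcal S}_{\nu\mu}$, and that

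$$\theta_{\nu\mu}(h'fh)=h'\circ\theta_{\nu\mu}(f)\circ h\qquad(h'\in P^\nu,\ h\in P^\mu).\tag{2.1.2}$$

For disjoint sets of variables $I,J$, any two of the rings $\mathrm{Sym}(I)$, $\mathrm{Sym}(J)$, $\mathrm{Sym}(I\cup J)$ generate $\mathrm{Sym}(I)\otimes\mathrm{Sym}(J)$. This is seen by dividing the generating functions of the elementary symmetric polynomials. Hence, taking spans of products,

$$P^\kappa=P^\nu P^\mu=\mathrm{Sym}(X_K)\,P^\mu=P^\nu\,\mathrm{Sym}(X_K).\tag{2.1.3}$$

For $f\in\mathrm{Sym}_a$ we define

$$E_i^{(a)}(f)=\sum_\mu\theta_{\mu+a\alpha_i,\mu}\bigl(f(X_K)\bigr),\qquad F_i^{(a)}(f)=\sum_\mu\theta_{\mu-a\alpha_i,\mu}\bigl(f(X_K)\bigr),$$

omitting the terms with a weight outside $\Lambda$. Let $\mathcal B^+$ be the subalgebra of $\widehat{\mathcal S}$ generated by all $P^\mu$ and all $E_i^{(a)}(1)$. Define $\mathcal B^-$ in the same way with the $F_i^{(a)}(1)$. By (2.1.2) and (2.1.3), $\mathcal B^+$ contains every $E_i^{(a)}(f)$ and $\mathcal B^-$ contains every $F_i^{(a)}(f)$.

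**Lemma 2.2.** *Let $A\in\mathfrak S_\rho\backslash\mathfrak S_n/\mathfrak S_\mu$, and choose a bundle of $A$ with source $s$, target $t$ and size $a>0$. Assume one of the following.*

*(a) $t<s$, and no strand with source $s-1$ or $s$ has target less than $t$. Put $s'=s-1$.*

*(b) $t>s$, and no strand with source $s$ or $s+1$ has target greater than $t$. Put $s'=s+1$.*

*Let $A'\in\mathfrak S_\rho\backslash\mathfrak S_n/\mathfrak S_\nu$ be obtained by changing the source of this bundle to $s'$. Let $0\neq p\in P^{A'}$ and $0\ne f\in\mathrm{Sym}_a$. If $z\in\widehat{\mathcal S}_{\rho\nu}$ and $z\approx T_{w_{A'}}u_{A'}p$, then*

$$z\circ\theta_{\nu\mu}(f(X_K))\approx q^{\,l(w_A)-l(w_{A'})}\,T_{w_A}\,u_A\,p\,f .$$

*Here $f$ is evaluated on the chosen bundle, and $p$ is read in the variables of $A$, each bundle of $A'$ being a union of bundles of $A$.*

*Proof.* The product equals $z\,(u_{\nu\mu}/u_\nu)\,f(X_K)\,y$. Let $K'$ be the complement of $K$ in row $s$ of $\mu$. We have $y\approx q^{l(d)}T_d$, where $d^{-1}$ inverts exactly the pairs in $K\times K'$.

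In case (a), $K$ is the end of row $s-1$ of $\nu$. So the strands of $w_{A'}$ starting in $K$ have target $t$, while those starting in $K'$ have greater targets. Thus $w_{A'}$ inverts no pair in $K\times K'$. In case (b) the same holds with the order of the rows reversed. Hence $l(w_{A'}d)=l(w_{A'})+l(d)$, and 1.3 gives the leading term. The element $w_{A'}d$ lies in $A$, so it is $w_A$ by Lemma 1.4.

It remains to compare the factors $\omega$ on the chosen bundle. In case (a), $u_{\nu\mu}=u_\nu$, and both $u_{A'}$ and $u_A$ contribute $\omega_t$. In case (b), $u_{A'}$ contributes $\omega_{s+1}$, the quotient $u_{\nu\mu}/u_\nu$ contributes $\omega_s/\omega_{s+1}$, and $u_A$ contributes $\omega_s$. $\square$

Note that the products $pf$ in the lemma span $P^A$, for the same reason as in (2.1.3).

**Proposition 2.3.** *(i) The algebra $\widehat{\mathcal S}$ is generated by $\mathcal B^+$ and $\mathcal B^-$.*

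*(ii) The homomorphism $\widehat{\mathcal S}\to\mathcal S$ is surjective.*

*Proof.* (i) We claim that for all $A$ and $p\in P^A$, the subalgebra generated by $\mathcal B^\pm$ contains an element $z\approx T_{w_A}u_Ap$ of the appropriate weights. We use induction on the sum of $|\text{target}-\text{source}|$ over the strands. If this sum is zero, take a scalar multiple of $pm_\mu$. If some strand goes up, choose an upward bundle with least target. It satisfies (a). Otherwise a downward bundle with greatest target satisfies (b). In both cases Lemma 2.2 gives the induction step.

By Lemma 1.4, a maximal term of any element of $\widehat{\mathcal S}_{\nu\mu}$ can now be removed by subtracting such a $z$. Induction on the Bruhat order proves (i).

(ii) Adding empty rows to the components does not change $m_\mu$. So we may assume that all $m_k\ge n$. Put $\xi_A=\sum_{w\in A}q^{l(w)}T_w$.

Suppose that $A$ has no downward strand, and run the construction in (i) with $p=f=1$. It gives an element $u_\nu\xi\in\widehat{\mathcal S}_{\nu\mu}$ with $\xi\in\mathcal H_n$ and $\xi\approx q^{l(w_A)}T_{w_A}$. As $u_\nu$ is not a zero divisor, $\xi$ is a linear combination of the $\xi_{A'}$ with $w_{A'}\le w_A$. These $A'$ again have no downward strand. By induction, $u_\nu\xi_A\in\widehat{\mathcal S}_{\nu\mu}$.

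By [DJM] (see [SW, 1.4–1.6]), $\mathcal S$ has a basis consisting of the maps

$$\varphi_{ST}=\varphi_{ST^\lambda}\,\varphi_{T^\lambda T},$$

where $S,T$ are semistandard $\lambda$-tableaux, and $\varphi_{ST^\lambda}=\varphi_{T^\lambda S}^{\,*}$. The map $\varphi_{T^\lambda T}$ sends $m_\mu$ to $u_\lambda\xi_A$, where the bundle of $A$ from $s$ to $t$ counts the entries $s$ in row $t$ of $T$. Since $T$ is semistandard, $A$ has no downward strand. So $\varphi_{T^\lambda T}$ is in the image, and hence so is $\varphi_{ST}$. $\square$

**Proposition 2.4.** *Let $a,b\ge1$ and $g\in\mathrm{Sym}_b$. The commutator $[E_j^{(a)}(1),F_i^{(b)}(g)]$ is zero if $j\ne i$. If $j=i$, it belongs to*

$$\sum_{0\le b'<b}F_i^{(b')}(\mathrm{Sym}_{b'})\,\mathcal B^+ .$$

*Proof.* We may assume $g\neq0$. Fix the source weight $\mu$, and let $\rho$ be the target weight. For $0\le t\le\min(a,b)$, let $A_t$ be the double coset with $a-t$ strands from $j+1$ to $j$, with $b-t$ strands from $i$ to $i+1$, and with no other strand changing its row. Some $A_t$ may not exist. If $j\ne i$, only $t=0$ is considered.

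By (1.1.1) and (2.1.1), each of the two products in the commutator is supported in $\mathfrak S_\rho\mathfrak S_\nu\mathfrak S_\mu$, where $\nu$ is its intermediate weight. A permutation in this set moves $a$ strands from row $j+1$ to row $j$, and $b$ strands from row $i$ to row $i+1$, one step after the other. A strand can take part in both steps only if $j=i$. Hence both products are supported in $\bigcup_tA_t$.

Suppose that $A_0$ exists. Its upward bundle satisfies (a) of Lemma 2.2, and its downward bundle satisfies (b). So both products are $\approx q^{l(w_{A_0})}T_{w_{A_0}}u_{A_0}g$, with $g$ evaluated on the downward bundle.

Thus in all cases the commutator is supported in $\bigcup_tA_t$, and $w_{A_0}$ is not in its support. If $j\ne i$, it is zero by Lemma 1.4.

Let $j=i$. By Lemma 1.4, a maximal term of the commutator is $T_{w_{A_t}}u_{A_t}p$ with $t\ge1$ and $p\in P^{A_t}$. By Lemma 2.2, this is the leading term of an element of

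$$F_i^{(b-t)}(\mathrm{Sym}_{b-t})\,P^\nu\,E_i^{(a-t)}(\mathrm{Sym}_{a-t})\,1_\mu,\qquad\nu=\mu+(a-t)\alpha_i .$$

That element is supported in $\bigcup_{t'\ge t}A_{t'}$, by the argument above. Subtracting it and repeating proves the assertion. $\square$

**Remark 2.5.** Let $r=1$. In 1.2–2.4 we may replace $\widehat{\mathcal H}$ by $\mathcal H_n$, and all polynomial rings by $R$. Then $\widehat{\mathcal S}=\mathcal S$ is the $q$-Schur algebra, and $\mathcal B^\pm$ are its usual Borel subalgebras. The statements and proofs remain valid, with all polynomials constant. We refer to this variant as *the finite case*.

## 3. The intersection inequality

**3.1.** Everything in this section holds also in the finite case. By Proposition 2.3, every simple $\mathcal S$-module is a simple $\widehat{\mathcal S}$-module. For an operator $F$ on $V$ and a subspace $U$, put

$$U^+=U+FU,\qquad U^-=\{u\in U\mid Fu\in U\}.$$

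**Lemma 3.2.** *Let $V$ be an $\widehat{\mathcal S}$-module, and let $U$ be a $\mathcal B^+$-submodule which is not an $\widehat{\mathcal S}$-submodule. Then there exists $F\in\mathcal B^-$ such that $FU\not\subset U$, and such that $U^+$ and $U^-$ are $\mathcal B^+$-submodules.*

*Proof.* Let $\mathcal K\supset\mathcal B^+$ be the algebra of elements of $\widehat{\mathcal S}$ which preserve $U$. By Proposition 2.3, there are $i$ and $b\geq 1$ such that

$$J=\{g\in\mathrm{Sym}_b\mid F_i^{(b)}(g)\in\mathcal K\}$$

is a proper subspace of $\mathrm{Sym}_b$. Fix such an $i$, and take $b$ minimal.

By (2.1.2) and (2.1.3), $J$ is an ideal. It has finite codimension because $V$ is finite dimensional. So there are $g\notin J$ and a homomorphism $\chi:\mathrm{Sym}_b\to R$ with $g'g-\chi(g')g\in J$ for all $g'$. Put $F=F_i^{(b)}(g)$. Then $FU\not\subset U$.

It is enough to find, for each generator $x$ of $\mathcal B^+$, elements $x',x''\in\mathcal B^+$ with

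$$xF-Fx'\in\mathcal K,\qquad Fx-x''F\in\mathcal K.\tag{3.2.1}$$

Indeed, the first relation gives $xU^+\subset U^+$, and the second gives $xU^-\subset U^-$.

For $x=E_j^{(a)}(1)$ we can take $x'=x''=x$, by Proposition 2.4 and the minimality of $b$.

Now let $\nu=\mu-b\alpha_i$ and $x\in P^\nu$. By (2.1.3), write $x=\sum_\beta g_\beta(X_K)h_\beta$ with $g_\beta\in\mathrm{Sym}_b$ and $h_\beta\in P^\mu$. Then

$$xF=\sum_\beta F_i^{(b)}(g_\beta g)\,h_\beta\equiv F\sum_\beta\chi(g_\beta)h_\beta\pmod{\mathcal K}.$$

For $x\in P^\mu$, the second relation in (3.2.1) follows in the same way from $P^\kappa=P^\nu\,\mathrm{Sym}(X_K)$. If the other weight lies outside $\Lambda$, the product in question is zero. $\square$

**Theorem 3.3.** *Let $V$ be a simple $\widehat{\mathcal S}$-module, $U$ a $\mathcal B^+$-submodule and $S$ a $\mathcal B^-$-submodule. Then*

$$\dim(U\cap S)\cdot\dim V\le\dim U\cdot\dim S .$$

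*Proof.* Fix $S$. Let $c$ be the largest value of $\dim(U\cap S)/\dim U$ over all non-zero $\mathcal B^+$-submodules $U$, and put

$$\delta(U)=c\dim U-\dim(U\cap S)\ge0 .$$

We have $\delta(U+U')+\delta(U\cap U')\le\delta(U)+\delta(U')$. Hence there is a largest $\mathcal B^+$-submodule $U$ with $\delta(U)=0$, and it is non-zero.

Suppose that $U\ne V$, and choose $F$ as in Lemma 3.2. It induces an isomorphism $U/U^-\to U^+/U$. Since $FS\subset S$, it also induces an injection

$$(U\cap S)/(U^-\cap S)\longrightarrow(U^+\cap S)/(U\cap S).$$

Therefore $\delta(U^+)+\delta(U^-)\le2\delta(U)=0$. Thus $\delta(U^+)=0$, which contradicts the maximality of $U$. So $U=V$ and $c=\dim S/\dim V$. $\square$

## 4. Product formula for the Ariki–Koike algebra

**4.1.** Let $k,l\ge0$ with $k+l\le n$. We define two subalgebras of $\mathcal H$:

- $\mathcal A_k$ is generated by $L_1,\dots,L_n$ and $T_{k+1},\dots,T_{n-1}$;
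- $\mathcal A'_l$ is generated by $L_1,\dots,L_n$ and $T_1,\dots,T_{n-l-1}$.

In the finite case the $L_j$ are omitted from both lists. Put

$$c_n(k,l)=\frac{(n)_k\,(n)_l}{(n)_{k+l}}=\frac{(n)_k}{(n-l)_k}.$$

Its inverse is the probability that a random $k$-subset of $\{1,\dots,n\}$ misses a given $l$-subset. This probability is at least $1-kl/n$. Hence, for probability measures $\mathbb P,\mathbb P'$,

$$\mathbb P\le c_n(k,l)\,\mathbb P'\quad\Longrightarrow\quad d_{TV}(\mathbb P,\mathbb P')\le1-c_n(k,l)^{-1}\le\frac{kl}n .\tag{4.1.1}$$

**Theorem 4.2.** *Let $D$ be a simple $\mathcal H$-module, $U_0\subset D$ an $\mathcal A_k$-submodule and $S_0\subset D$ an $\mathcal A'_l$-submodule. Then*

$$\dim(U_0\cap S_0)\cdot\dim D\ \le\ c_n(k,l)\,\dim U_0\cdot\dim S_0 .$$

*This holds also in the finite case.*

*Proof.* Let $t$ be a large integer. Put $N=t^{n+1}$ and $\mathbf m=(0,\dots,0,N)$, so that $u_\mu=1$ for all $\mu$. For $\omega=(1^n,0,\dots,0)$ we have $1_\omega\mathcal S1_\omega=\mathcal H$. So there is a simple $\mathcal S$-module $V$ with $V_\omega=D$.

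The space $1_\mu\mathcal S1_\omega=x_\mu\mathcal H$ is a cyclic right $\mathcal H$-module, and $V$ is generated by $V_\omega$. Hence $\dim V_\mu\le\dim D$. The element $x_\mu\in\widehat{\mathcal S}_{\omega\mu}$ gives a map $\sigma_\mu:V_\mu\to D$. It is bijective if $\mu$ is *multiplicity free*, that is, if all $\mu_i\le1$. Almost all weights are multiplicity free as $t\to\infty$, so

$$\dim V=(\dim D+o(1))\,\frac{N^n}{n!}.\tag{4.2.1}$$

Let $G_1,\dots,G_k$ be consecutive intervals of rows, starting at row $1$, with $|G_j|=t^j$. Let $b_j(\mu)$ be the sum of the $\mu_i$ over $i\in G_1\cup\dots\cup G_j$. Call $\mu$ *exact* if $b_j(\mu)=j$ for all $j\le k$. Call it *large* if $b_j(\mu)\ge j$ for all $j\le k$ and it is not exact. Define $U=\bigoplus U_\mu$ by

$$U_\mu=\begin{cases}V_\mu&\text{if $\mu$ is large},\\ \sigma_\mu^{-1}(U_0)&\text{if $\mu$ is exact},\\0&\text{otherwise.}\end{cases}$$

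We check that $U$ is a $\mathcal B^+$-submodule. Let $\nu=\mu+a\alpha_i$ with $a\ge0$. Then $b_j(\nu)\ge b_j(\mu)$ for all $j$, so only the case where both weights are exact needs attention. In that case $\mathfrak S_\nu$ fixes $1,\dots,k$. By (2.1.1),

$$\sigma_\nu\circ\theta_{\nu\mu}(f)=(y'f)\circ\sigma_\mu,$$

and $y'f$ acts on $D$ through $\mathcal A_k$. Hence $\theta_{\nu\mu}(f)U_\mu\subset U_\nu$.

Next we estimate $\dim U$. The number of weights with $c_j$ positions in $G_j$ for each $j$ is at most $t^e$, where

$$e=\sum_jjc_j+(n+1)\Bigl(n-\sum_jc_j\Bigr)=n(n+1)-\sum_jb_j-(n-k)b_k .$$

This exponent is strictly smaller for large weights than for exact weights. Put $\Pi_k=t^{k(k+1)/2}$. The number of exact weights is asymptotic to $\Pi_kN^{n-k}/(n-k)!$, and almost all of them are multiplicity free. Therefore

$$\dim U=(\dim U_0+o(1))\,\Pi_k\frac{N^{n-k}}{(n-k)!}.\tag{4.2.2}$$

Now use intervals of sizes $t,\dots,t^l$, starting at row $N$ and going backwards. The same construction produces from $S_0$ a $\mathcal B^-$-submodule $S$ with

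$$\dim S=(\dim S_0+o(1))\,\Pi_l\frac{N^{n-l}}{(n-l)!}.\tag{4.2.3}$$

If $\mu$ is multiplicity free and exact at both ends, then $U_\mu\cap S_\mu\simeq U_0\cap S_0$. Hence

$$\dim(U\cap S)\ge(\dim(U_0\cap S_0)+o(1))\,\Pi_k\Pi_l\frac{N^{n-k-l}}{(n-k-l)!}.\tag{4.2.4}$$

Substitute (4.2.1)–(4.2.4) into Theorem 3.3. The factors $\Pi_k$, $\Pi_l$ and the powers of $N$ cancel. Letting $t\to\infty$ gives the theorem. $\square$

For $\mathbf i\in R^k$, let $D(\mathbf i,*)$ be the generalized eigenspace of $(L_1,\dots,L_k)$ with eigenvalue $\mathbf i$. For $\mathbf j\in R^l$, define $D(*,\mathbf j)$ in the same way with $(L_{n-l+1},\dots,L_n)$. Let $\mathbb P_D(\mathbf i,*)$, $\mathbb P_D(*,\mathbf j)$ and $\mathbb P_D(\mathbf i,\mathbf j)$ be the dimensions of these two spaces and of their intersection, divided by $\dim D$.

**Corollary 4.3** (Product formula). *For every simple $\mathcal H$-module $D$,*

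$$\mathbb P_D(\mathbf i,\mathbf j)\le c_n(k,l)\,\mathbb P_D(\mathbf i,*)\,\mathbb P_D(*,\mathbf j),$$

*and*

$$\frac12\sum_{\mathbf i,\mathbf j}\bigl|\mathbb P_D(\mathbf i,\mathbf j)-\mathbb P_D(\mathbf i,*)\,\mathbb P_D(*,\mathbf j)\bigr|\le\frac{kl}n .$$

*Proof.* The space $D(\mathbf i,*)$ is an $\mathcal A_k$-submodule, and $D(*,\mathbf j)$ is an $\mathcal A'_l$-submodule. Apply Theorem 4.2 and (4.1.1). $\square$

**Corollary 4.4.** *Let $D$ be a simple $\mathcal H$-module, and let $D'$ be a simple submodule of its restriction to $\mathcal H_{n-l,r}$. Then for $\mathbf i\in R^k$,*

$$(n-l)_k\,\mathbb P_{D'}(\mathbf i,*)\le(n)_k\,\mathbb P_D(\mathbf i,*).$$

*In particular, these two laws on $R^k$ are at distance at most $kl/n$.*

*Proof.* Let $S_0$ be the sum of all $\mathcal H_{n-l,r}$-submodules of $D$ isomorphic to $D'$. The $L_j$ with $j>n-l$ commute with $\mathcal H_{n-l,r}$, so $S_0$ is an $\mathcal A'_l$-submodule. Apply Theorem 4.2 with $U_0=D(\mathbf i,*)$, and note that $\dim(U_0\cap S_0)/\dim S_0=\mathbb P_{D'}(\mathbf i,*)$. $\square$

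**Remarks 4.5.** (i) The constant $c_n(k,l)$ cannot be lowered. Take $r=n$ and generic parameters, and let $D$ be labelled by $((1),\dots,(1))$. Its eigenvalue sequences are the permutations of $(Q_1,\dots,Q_n)$, each occurring once. So the first inequality of Corollary 4.3 is an equality whenever its left side is non-zero.

(ii) The edges of the crystal graph of simple modules are given by the socles of restrictions. Thus Corollary 4.4 applies along every descending path of length $l$.

(iii) Let $q=r=1$. Then $\dim(U_0\cap gS_0)=\dim(U_0\cap S_0)$ for a proportion at least $c_n(k,l)^{-1}$ of the elements $g\in\mathfrak S_n$. So in this case Theorem 4.2 also follows from the averaging lemma of [VZ]. For general parameters, the passage to $N\to\infty$ takes the place of this averaging.

## 5. Hecke algebras of type $A$

**5.1.** In this section $r=1$, and we use the finite case. Let $\operatorname{Irr}_k$ be the set of isomorphism classes of simple $\mathcal H_k$-modules. Take $D\in\operatorname{Irr}_n$ and $D_i\in\operatorname{Irr}_{k_i}$ with $k_1+\dots+k_s\le n$. Put

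$$\pi^D(D_1,\dots,D_s)=\frac{[\operatorname{Res}D:D_1\boxtimes\dots\boxtimes D_s]\,\dim D_1\cdots\dim D_s}{\dim D},$$

where $D$ is restricted to $\mathcal H_{k_1}\otimes\dots\otimes\mathcal H_{k_s}$. For fixed $k_1,\dots,k_s$ this is a probability measure. For $s=1$ we denote the measure on $\operatorname{Irr}_k$ by $\pi^D_k$. It is the normalized character of $D$ on $\mathcal H_k$.

**Theorem 5.2.** *Let $D\in\operatorname{Irr}_n$.*

*(i) We have*

$$\pi^D(D_1,\dots,D_s)\le\frac{(n)_{k_1}\cdots(n)_{k_s}}{(n)_{k_1+\dots+k_s}}\ \pi^D(D_1)\cdots\pi^D(D_s).$$

*(ii) If $D'$ is a simple submodule of the restriction of $D$ to $\mathcal H_{n-l}$, and $k\le n-l$, then $(n-l)_k\,\pi^{D'}_k\le(n)_k\,\pi^D_k$.*

*Proof.* Let $e_i$ be a primitive idempotent for $D_i$, placed on the $i$-th block of positions. The multiplicity in 5.1 is $\dim e_1\cdots e_sD$. Conjugating by suitable elements $T_w$ moves a block without changing such dimensions. So we may place $e_s$ on the last $k_s$ positions.

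Apply Theorem 4.2 with $U_0=e_1\cdots e_{s-1}D$ and $S_0=e_sD$. Their intersection is $e_1\cdots e_sD$, so (i) follows by induction on $s$. For (ii), take $U_0=e_1D$ and $S_0=D'$. $\square$

**Corollary 5.3.** *Let $\varphi$ be an irreducible $p$-modular Brauer character of $\mathfrak S_n$, and put $\widehat\varphi=\varphi/\varphi(1)$. Let $g,h$ be $p$-regular permutations with disjoint supports of sizes $k,l$. Then*

$$|\widehat\varphi(gh)-\widehat\varphi(g)\widehat\varphi(h)|\le\frac{2kl}n .$$

*Proof.* Let $D$ afford $\varphi$. The two terms are the expectations of $\widehat\varphi_{D_1}(g)\widehat\varphi_{D_2}(h)$ under $\pi^D(D_1,D_2)$ and under $\pi^D_k\times\pi^D_l$. This function has absolute value at most $1$. Apply Theorem 5.2(i) and (4.1.1). $\square$

The next theorem says that almost all composition factors of a restriction of $D$ look like $D$ on small subalgebras. The bound does not depend on $n$.

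**Theorem 5.4** (Law of large numbers). *Let $1\le k\le m\le n$, $D\in\operatorname{Irr}_n$, $C\in\operatorname{Irr}_k$ and $0<\epsilon\le1$. Then*

$$\pi^D_m\bigl\{M\in\operatorname{Irr}_m\ \big|\ |\pi^M_k(C)-\pi^D_k(C)|\ge\epsilon\bigr\}\le6\exp\Bigl(-\frac{\epsilon^4m}{32k^2}\Bigr).$$

*Proof.* Put $s=\lfloor\epsilon^2m/(8k^2)\rfloor$. If $s=0$, the right side exceeds $1$. So let $s\ge1$, and note that $sk\le m/2$.

Consider $s$ blocks of size $k$, and let $Y$ be the proportion of indices $i$ with $D_i=C$. For a simple module $M$ of any $\mathcal H_{m'}$ with $m'\ge m$, the constant in Theorem 5.2(i) is at most

$$(1-sk/m)^{-sk}\le\exp(2s^2k^2/m)\le\exp(s\epsilon^2/4).$$

Hoeffding's inequality for the product measure now gives

$$\pi^M\bigl(|Y-\pi^M_k(C)|\ge\epsilon/2\bigr)\le2\exp(s\epsilon^2/4-s\epsilon^2/2)=2\exp(-s\epsilon^2/4)=:\eta .\tag{5.4.1}$$

Let $\beta$ be the quantity to be bounded. The law of $(D_1,\dots,D_s)$ under $\pi^D$ is the average of its laws under $\pi^M$, with $M$ distributed according to $\pi^D_m$. Applying (5.4.1) to $D$, and to each $M$ in the exceptional set, gives $\beta(1-\eta)\le\eta$. Hence $\beta\le2\eta$, and

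$$2\eta\le4e^{1/4}\exp\bigl(-\epsilon^4m/(32k^2)\bigr).\qquad\square$$

**5.5.** Fix $R$ and $q$. A *coherent system* is a sequence $\tau=(\tau_k)_{k\ge1}$ of probability measures on the sets $\operatorname{Irr}_k$ such that

$$\tau_k=\sum_{M\in\operatorname{Irr}_m}\tau_m(M)\,\pi^M_k\qquad(k\le m).$$

These systems form a compact convex set. Its extreme points are the *minimal boundary* of the modular branching graph. The *Martin boundary* consists of the systems $\tau_k=\lim_j\pi_k^{D_j}$, where $D_j\in\operatorname{Irr}_{n_j}$ and $n_j\to\infty$.

**Theorem 5.6.** *For every field and every $q$, the Martin boundary equals the minimal boundary.*

*Proof.* Let $\tau$ lie in the Martin boundary. Passing to the limit in Theorem 5.4, we see that $\pi^M_k\to\tau_k$ in probability as $m\to\infty$, when $M$ has law $\tau_m$.

Suppose that $\tau=a\tau'+(1-a)\tau''$ with coherent $\tau',\tau''$ and $0<a<1$. Since $\tau'_m\le\tau_m/a$, the same convergence holds when $M$ has law $\tau'_m$. Therefore $\tau'_k=\sum_M\tau'_m(M)\pi_k^M$ equals $\tau_k$. Thus $\tau$ is extreme.

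The converse is the usual ergodic method [VK1]. For coherent $\tau$, regard $\tau_m$ as a measure on the compact space of sequences $(\pi_k^M)_k$, extended arbitrarily for $k>m$. A weak limit point of these measures is supported on the Martin boundary and has barycentre $\tau$. If $\tau$ is extreme, this measure is the point mass at $\tau$. $\square$

## 6. Product formula for weight multiplicities

**6.1.** Let $r$ be arbitrary, and let $\mathbf m=(0,\dots,0,N)$ with $N\ge2$. For $r=1$, $\mathcal S$ is the $q$-Schur algebra with $N$ rows. For any $r$ and $N\geq n$, every simple $\mathcal H$-module is a weight space of a simple $\mathcal S$-module.

Let $V$ be a simple $\mathcal S$-module, and choose $\mu\in\Lambda$ at random with probability

$$\mathbb P_V(\mu)=\dim V_\mu/\dim V .$$

The isomorphism class of $x_\mu\mathcal H$ does not change when the rows are permuted. Hence $\mathbb P_V$ is $\mathfrak S_N$-invariant. Let $\sigma^2$ be the variance of $\mu_1$. The normalized character of $V$ is

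$$\chi(z_1,\dots,z_k)=\frac{\operatorname{ch}V(z_1,\dots,z_k,1,\dots,1)}{\dim V}=\mathbb E\bigl(z_1^{\mu_1}\cdots z_k^{\mu_k}\bigr).$$

**Theorem 6.2** (Product formula). *Let $V$ be any simple $\mathcal S$-module, and let $k\le N$.*

*(i) For any intervals $J_1,\dots,J_k$ of integers, in particular for single integers,*

$$\Bigl|\mathbb P_V(\mu_1\in J_1,\dots,\mu_k\in J_k)-\prod_{i=1}^k\mathbb P_V(\mu_1\in J_i)\Bigr|\le\frac{k(k-1)}N .$$

*(ii) For complex numbers $z_1,\dots,z_k$ of absolute value $1$,*

$$\Bigl|\chi(z_1,\dots,z_k)-\prod_{i=1}^k\chi(z_i)\Bigr|\le\binom k2\frac{3+4\sigma^2}N .$$

*Proof.* The sum of the $V_\mu$ with $\mu_1\ge a$ is a $\mathcal B^+$-submodule. The sum of those with $\mu_N\ge b$ is a $\mathcal B^-$-submodule. By Theorem 3.3 and symmetry,

$$\gamma_{ab}:=\operatorname{Cov}(\mathbf 1_{\mu_1\ge a},\mathbf 1_{\mu_2\ge b})\le0 .\tag{6.2.1}$$

For a function $\phi$ on $\mathbb Z_{\geq 0}$, put $Y_\phi=N^{-1}\sum_j\phi(\mu_j)$, and let $s(\phi)$ be the standard deviation of $Y_\phi$. By (6.2.1), $s(\phi)^2\le1/(4N)$ if $\phi$ is the indicator function of a half-line. Hence $s(\phi)^2\le1/N$ for the indicator function of an interval.

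For $\phi(a)=z^a$ with $|z|=1$, write $\phi(\mu_1)=1+\sum_{a\ge1}(z^a-z^{a-1})\mathbf 1_{\mu_1\ge a}$. Since $\sum_j\mu_j$ is constant, (6.2.1) gives

$$\sum_{a,b\ge1}|\gamma_{ab}|=-\operatorname{Cov}(\mu_1,\mu_2)=\frac{\sigma^2}{N-1}.$$

Hence $s(\phi)^2\le(1+4\sigma^2)/N$ in this case.

Now let $|\phi_i|\le1$, and put $Y_i=Y_{\phi_i}$ and $\bar y_i=\mathbb EY_i$. We have

$$\prod_iY_i-\prod_i\bar y_i=\sum_j(Y_j-\bar y_j)\prod_{i<j}Y_i\prod_{i>j}\bar y_i .$$

In the $j$-th term, replace $\prod_{i<j}Y_i$ by $\prod_{i<j}\bar y_i$. This changes that factor by at most $\sum_{i<j}|Y_i-\bar y_i|$, and the new term has mean zero. By the Cauchy–Schwarz inequality,

$$\Bigl|\mathbb E\prod_iY_i-\prod_i\bar y_i\Bigr|\le\sum_{i<j}s(\phi_i)s(\phi_j).$$

Finally, $k$ independent uniform rows are distinct with probability at least $1-\binom k2/N$. So $\mathbb E\prod_iY_i$ differs from $\mathbb E\prod_i\phi_i(\mu_i)$ by at most $\binom k2/N$ for indicator functions, and by at most twice this in general. Both assertions follow. $\square$

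The order $1/N$ is optimal. For $r=1$, $N$ even and the simple module $\bigwedge^{N/2}$, we have $\mathbb P_V(\mu_1=\mu_2=1)-\tfrac14=-\tfrac1{4(N-1)}$.

**6.3.** Let $r=1$, and fix $R$ and $q$. Let $\mathcal C_k$ be the set of countable convex combinations of the measures $\mathbb P_V$, where $V$ is a simple module of a $q$-Schur algebra with $k$ rows and of any degree.

Restriction to a Levi subalgebra shows that the marginal of such a $\mathbb P_V$ on its first $j$ coordinates lies in $\mathcal C_j$. There are finitely many simple modules in each degree. So a probability measure which is a pointwise limit of elements of $\mathcal C_k$ belongs to $\mathcal C_k$.

Call a probability measure on $\mathbb Z_{\ge0}^\infty$ a *character* if its marginal on the first $k$ coordinates lies in $\mathcal C_k$ for all $k$. Characters are exchangeable. They are the coherent systems on the polynomial part of the modular Gelfand–Tsetlin graph.

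**Theorem 6.4.** *For a probability measure $\tau$ on $\mathbb Z_{\ge0}^\infty$, the following are equivalent.*

*(a) $\tau$ is a limit of measures $\mathbb P_V$, with $V$ simple and the number of rows tending to infinity.*

*(b) $\tau$ is a character and a product measure.*

*(c) $\tau$ is an extreme character.*

*Proof.* Theorem 6.2(i) and 6.3 show that (a) implies (b). By de Finetti's theorem, an exchangeable product measure is extreme among all exchangeable measures. So (b) implies (c).

Let $\tau$ be a character, and let $\tau=\int f^{\otimes\infty}\,d\rho(f)$ be its de Finetti representation. Write the marginal of $\tau$ on $N$ coordinates as $\sum_Vc_V\mathbb P_V$. Let $f_V$ be the law of $\mu_1$ under $\mathbb P_V$, and put $\rho_N=\sum_Vc_V\delta_{f_V}$.

By Theorem 6.2(i), all mixed moments of $\rho_N$ converge to those of $\rho$. Hence $\rho_N\to\rho$ weakly on the compact space $[0,1]^{\mathbb Z_{\ge0}}$. So $\rho$-almost every $f$ is a limit of laws $f_V$ with $N\to\infty$. For such $f$, the measure $f^{\otimes\infty}$ satisfies (a), again by Theorem 6.2(i), and is therefore a character. If $\tau$ is extreme, $\rho$ must be a point mass. Thus (c) implies (a). $\square$

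## References

[A] S. Ariki, On the decomposition numbers of the Hecke algebra of $G(m,1,n)$, J. Math. Kyoto Univ. 36 (1996), 789–808.

[BLM] A. Beilinson, G. Lusztig and R. MacPherson, A geometric setting for the quantum deformation of $GL_n$, Duke Math. J. 61 (1990), 655–677.

[Bj] A. Björner, A $q$-analogue of the FKG inequality and some applications, arXiv:0906.1389.

[CP] S. H. Chan and I. Pak, Correlation inequalities for linear extensions, arXiv:2211.16637.

[DJM] R. Dipper, G. James and A. Mathas, Cyclotomic $q$-Schur algebras, Math. Z. 229 (1998), 385–416.

[DR] J. Du and H. Rui, Borel type subalgebras of the $q$-Schur$^m$ algebra, J. Algebra 213 (1999), 567–595.

[JS] U. Jezernik and Š. Špenko, Additive diameters and covering complexity of irreducible representations, arXiv:2609.03882.

[MS] R. Maksimau and C. Stroppel, Higher level affine Schur and Hecke algebras, J. Pure Appl. Algebra 225 (2021).

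[RSVV] R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot, Categorifications and cyclotomic rational double affine Hecke algebras, Invent. Math. 204 (2016), 671–786.

[RW] S. Riche and G. Williamson, Tilting modules and the $p$-canonical basis, Astérisque 397 (2018).

[Si] C. Simpson, Iterated destabilizing modifications for vector bundles with connection, Contemp. Math. 522 (2010), 183–206.

[SSW] Y. Shen, L. Song and W. Wang, Affine and cyclotomic $q$-Schur categories via webs, arXiv:2504.10270.

[SW] T. Shoji and K. Wada, Cyclotomic $q$-Schur algebras associated to the Ariki–Koike algebra, Represent. Theory 14 (2010), 379–416.

[VK1] A. M. Vershik and S. V. Kerov, Asymptotic theory of characters of the symmetric group, Funct. Anal. Appl. 15 (1981), 246–255.

[VK2] A. M. Vershik and S. V. Kerov, Characters and factor representations of the infinite unitary group, Soviet Math. Dokl. 26 (1982), 570–574.

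[VZ] P. Vrana and J. Zuiddam, The asymptotic spectrum of tensors is connected, arXiv:2611.34664.

[Wi] G. Williamson, Schubert calculus and torsion explosion, J. Amer. Math. Soc. 30 (2017), 1023–1046.

[WW] J. Wang and X. Wen, Stability of representation cohomology sheaves on moduli spaces of bundles, arXiv:2610.01481.
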